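# A short proof of the localisation theorem for SL(2,ℂ) connections on Seifert-fibred homology spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muñoz-Echániz proved that, on a Seifert-fibred homology sphere, the bounded critical points of a perturbed SL(2,ℂ) Chern–Simons functional localise near a compact set. Counting them gives the Euler characteristic and Poincaré polynomial of the irreducible character variety. We give a short proof that stays on the 3-manifold and uses only one property of the metric, the existence of a unit Killing field. The Poincaré polynomial count is obtained for every phase of the functional.

## 1. The theorem

Let $Y$ be an oriented Riemannian integral homology 3-sphere. Write $\Omega^p$ for the $\mathfrak{sl}_2(\mathbb C)$-valued $p$-forms and $b^\dagger$ for the conjugate transpose. Split $b=b^s+b^h$ into skew-Hermitian and Hermitian parts, and put $\langle b,c\rangle=\operatorname{Re}\int\operatorname{tr}(b\wedge *c^\dagger)$.

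A connection is a form $a=A+\psi\in\Omega^1$ of class $L^2_k$, $k\ge2$, where $A=a^s$ and $\psi=a^h$. In the notation of [ME], $\psi=i\Phi$. It is *polystable* if $d_A^*\psi=0$, and *stable* if in addition its stabiliser in the $SU(2)$ gauge group is $\pm1$. Let $\mathcal B^*$ be the space of gauge orbits of stable connections, and $\mathcal M^*\subset\mathcal B^*$ the flat ones.

Take disjoint embeddings $q_1,\dots,q_N:S^1\times D^2\to Y$. Let $\sigma_i(a)$ be the trace of the holonomy along $q_i(\cdot,z)$, averaged over $z$ with a bump 2-form $\mu_i$ of integral one. For a smooth $f:\mathbb C^N\to\mathbb R$ put
$$S^\varepsilon_\theta=\operatorname{Re}(e^{-i\theta}CS)+\varepsilon E+\varepsilon^2 f\circ\sigma,\qquad E(a)=\|\psi\|_{L^2}^2,$$
where $dCS_a(b)=2\int\operatorname{tr}(b\wedge F_a)$. On $\mathcal B^*$ this functional is locally defined up to a constant. Let $\mathcal D^\varepsilon_a$ be its $L^2$ Hessian there, with $\theta$ suppressed. Spectral flow counts upward crossings of zero minus downward ones.

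**Theorem.** *Let $Y$ be a Seifert-fibred homology sphere with a metric that has a unit Killing field $\zeta$. There are a compact submanifold $Z\subset\mathcal M^*$, disjoint embeddings $q_i$ and a smooth $f$ with the following property. Let $U\subset\mathcal B^*$ be open, with $Z\subset U\subset\{\|\psi\|_\infty<C\}$. Then there is $\varepsilon_0>0$ such that, for $0<|\varepsilon|\le\varepsilon_0$ and all $\theta$:*

1. *Every critical point of $S^\varepsilon_\theta$ lies in $U$ or has $\|\psi\|_\infty>C$. Those in $U$ are non-degenerate and form a finite set $\mathcal C$.*
2. *With $t$ running from $\varepsilon$ to $0$,*
$$\sum_{a\in\mathcal C}(-1)^{\operatorname{sf}(\mathcal D^t_a)}=\chi(\mathcal M^*).$$
3. *Suppose $U$ is a disjoint union of open neighbourhoods $U_i$ of the components $Z_i$ of $Z$. Each $a\in\mathcal C\cap U_i$ is joined to $Z_i$ by a path $a_t$ in $U_i$, with $a_\varepsilon=a$ and $a_0\in Z_i$. Choose any such paths. Let $\delta>0$ be smaller than the moduli of all non-zero eigenvalues of $\mathcal D^0$ on $Z$ and of $\mathcal D^\varepsilon$ on $\mathcal C$. Then*
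$$\sum_{a\in\mathcal C}T^{\operatorname{sf}(\mathcal D^t_{a_t}+\delta)}$$
*is the Poincaré polynomial of $\mathcal M^*$ if $\varepsilon>0$, and its compactly supported Poincaré polynomial if $\varepsilon<0$.*

### Previous work

Muñoz-Echániz [ME] proved this for Seifert metrics $\eta^2+\pi^*g_C$, for which the generator of the circle action is a unit Killing field. Parts 1 and 2 are his main theorem. Part 3 for $\theta=\pm\pi/2$ is his refinement of it in the exact case. I know of no other proof. The $SU(2)$ prototype is due to Taubes [T].

We keep his set $Z=\operatorname{Crit}(E|_{\mathcal M^*})$ and his plan of localising first to $\mathcal M^*$ and then to $Z$. The circle action used below and the description of its fixed points go back to Hitchin [H]. Smoothness of $\mathcal M^*$ is known through parabolic Higgs bundles [BC]. For the vanishing of $\psi(\zeta)$ and the use of basic forms on Sasakian manifolds, see [BK, Ka]. We prove directly what we need of these facts.

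### What is new

| Step | In [ME] | Here |
|---|---|---|
| $\mathcal M^*$ is Morse–Bott | Two adiabatic Bochner computations; descent to orbifold bundles | Cartan's formula |
| $Z$ is compact | Classification of the fixed points on the orbifold | The maximum principle |
| Critical points and indices | Kuranishi and Morse–Palais normal forms; second-order eigenvalue expansions | One reduction along the low eigenspaces, used twice |
| Holonomy estimates | Inductive ODE estimates; Hilbert bundles | One power series |
| Spectral flow around loops | An index computation on $S^1\times Y$ | Symmetry of the spectrum |
| Perfection | The theorems of Frankel and Kazdan–Warner | Parity of indices; a covering argument |

The proof also settles two points not treated in [ME]. Lemma 2 excludes critical points that approach the trivial connection. Lemma 8 shows that the possibly degenerate endpoint $t=0$ does not affect the signs in part 2.

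Besides textbook elliptic theory, slice theorems and Morse theory, we use three results, all also used in [ME].

- **Donaldson–Corlette** [D, C]. Holonomy identifies $\mathcal M^*$ with the space of conjugacy classes of irreducible representations $\pi_1Y\to SL(2,\mathbb C)$.
- **Uhlenbeck** [W, Theorems A and F]. A sequence of $SU(2)$ connections with curvature bounded in $L^4$ has, after gauge transformations, a subsequence converging weakly in $W^{1,4}$. It may be taken in Coulomb gauge relative to its limit.
- **Kirk–Klassen** [KK], for part 3 only. The manifold of conjugacy classes of irreducible $SU(2)$ representations of a Seifert-fibred homology sphere has a Morse function with only even indices.

## 2. Analytic preliminaries

Let $D=D_a=d+[a\wedge\cdot\,]$. In an orthonormal frame, $D^*b=d_A^*b+\sum[\psi_i,b_i]$ for $b\in\Omega^1$. If $a$ is polystable, then $D^*\psi=0$, and on $\Omega^0$
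$$\Delta:=D^*D=d_A^*d_A+\sum(\operatorname{ad}\psi_i)^2. \tag{1}$$
So $\Delta$ commutes with $\dagger$, and its kernel is the complexified Lie algebra of the stabiliser. It is invertible exactly when $a$ is stable.

Let $a$ be stable. The Coulomb slice at $a$ is $(D^*b)^s=0$, and $a+b$ is polystable when $(D^*b)^h=\sum[b_i^s,b_i^h]$. Thus a neighbourhood of $a$ in $\mathcal B^*$ is the set of small solutions of
$$D^*b=\sum[b_i^s,b_i^h]. \tag{2}$$
As $D^*$ is onto, this is a Hilbert manifold with tangent space $K_a=\ker D^*$. The orthogonal projection onto $K_a$ is $\Pi=1-D\Delta^{-1}D^*$.

**Lemma 1.** *Let $V$ be the $L^2$ gradient of $f\circ\sigma$ on the space of all connections.*

*(a) $V:L^2_k\to L^2_k$ is smooth and $V(0)=0$. For $0\le m\le k$, $dV_a$ is bounded on $L^2_m$ and depends smoothly on $a$.*

*(b) $V$ preserves boundedness in $W^{m,4}$ for each $m\ge1$.*

*(c) $\|V(a)\|_\infty$ is bounded in terms of $\|\psi\|_\infty$.*

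*Proof.* Let $\hat a$ be the $dt$-component of $q_i^*a$, where $t\in\mathbb R/\mathbb Z$. The holonomy based at $(t,z)$ is
$$\mathrm{Hol}_i(t,z)=\sum_{n\ge0}(-1)^n\int_{0<s_1<\dots<s_n<1}\hat a(t+s_n,z)\cdots\hat a(t+s_1,z)\,ds,$$
and $d\sigma_i(b)=-\int\operatorname{tr}(\mathrm{Hol}_i\,\hat b)\,dt\wedge\mu_i$. So $V$ is a linear combination of the trace-free parts of the $\mathrm{Hol}_i^\dagger$, multiplied by fixed smooth 1-forms supported inside the tori. The coefficients are smooth functions of $\sigma(a)$.

Both $L^2_k$ and $W^{m,4}$ are Banach algebras on which translation in $t$ is isometric. In either, the $n$th term has norm $O((c\|a\|)^n/n!)$. Also $L^2_m$ is an $L^2_k$-module for $0\le m\le k$. This gives (a) and (b). For (c), the logarithm of the length of a parallel vector changes at rate at most $|\psi|$. ∎

The gradient of our functional is
$$\operatorname{grad}S^\varepsilon_\theta=2e^{i\theta}(*F_a)^\dagger+2\varepsilon\psi+\varepsilon^2V(a). \tag{3}$$
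It lies in $K_a$, because $D^*\psi=0$ and $dCS$ and $d\sigma$ vanish on $\operatorname{im}D$. So the critical points on $\mathcal B^*$ are the zeros of (3), and the Hessian on $K_a$ is
$$\mathcal D_a^\varepsilon b=\Pi\big(Lb+2\varepsilon b^h+\varepsilon^2dV_a b\big),\qquad Lb=2e^{i\theta}(*Db)^\dagger. \tag{4}$$

This operator is self-adjoint, with compact resolvent and elliptic regularity, by the usual extended-Hessian argument [T]. Indeed, $LDu=2e^{i\theta}(*[F_a,u])^\dagger$ has order zero, so $L(1-\Pi)$ and its adjoint are bounded on $L^2_m$ for $0\le m<k$. Up to bounded symmetric terms, $\mathcal D^\varepsilon_a$ is therefore a direct summand of the symmetric elliptic operator $\begin{pmatrix}L&D\\D^*&0\end{pmatrix}$ on $\Omega^1\oplus\Omega^0$.

The operator $\mathcal D^0_a$ is complex antilinear, so **its spectrum is symmetric about $0$**. At a flat connection $x$ its kernel is
$$H_x=\{b:Db=0=D^*b\}.$$

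**Lemma 2.** *Let $\varepsilon_n\to0$, with $\varepsilon_n=0$ allowed. Let $a_n\in\mathcal B^*$ be critical for $S^{\varepsilon_n}_{\theta_n}$, with $\|\psi_n\|_\infty$ bounded. Then a subsequence converges in $\mathcal B^*$ to a point of $\mathcal M^*$.*

*Proof.* By (3) and Lemma 1(c), $F_{a_n}\to0$ uniformly. Its skew and Hermitian parts are $F_{A_n}+\psi_n\wedge\psi_n$ and $d_{A_n}\psi_n$. By Uhlenbeck's theorem we may take $A_n$ bounded in $W^{1,4}$. Then so is $\psi_n$, by the elliptic estimate for $d+d^*$.

A subsequence converges weakly in $W^{1,4}$, and uniformly, to a flat polystable $x=A+\psi$. By elliptic regularity $x$ is smooth in a suitable gauge, and we may assume $d_A^*(A_n-A)=0$. Then $b_n=a_n-x$ satisfies
$$(d+d^*)b_n=Q(b_n)-e^{i\theta_n}*\big(\varepsilon_n\psi_n+\tfrac12\varepsilon_n^2V(a_n)^\dagger\big), \tag{5}$$
where $Q$ is a pointwise quadratic polynomial with smooth coefficients. By Lemma 1(b) and induction, $b_n$ is bounded in every $W^{m,4}$. Hence $a_n\to x$ smoothly.

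Suppose $x$ is not stable. Its holonomy then commutes with a non-zero trace-free skew-Hermitian matrix. So the holonomy is abelian, and hence trivial because $H_1(Y;\mathbb Z)=0$. Thus $\ker\Delta$ spans $\mathfrak{sl}_2(\mathbb C)$ at each point, and (1) forces $\psi=0$. We may therefore take $x=0$.

Now $Q$ is homogeneous of degree two, $V(0)=0$, and $d+d^*$ is injective on $\Omega^1$. So (5) gives
$$\|a_n\|_{L^2_k}\le c\big(\|a_n\|_{L^2_k}+|\varepsilon_n|\big)\|a_n\|_{L^2_k}.$$
Hence $a_n=0$ for large $n$, contradicting stability. ∎

## 3. Reduction along the low eigenspaces

We use a form of Lyapunov–Schmidt reduction in which the splitting is given by the Hessian itself. Indices can then be read off without computation.

Let $(B,\Psi_{\varepsilon,\theta})$ be either $(\mathcal B^*,S^\varepsilon_\theta)$ or a finite-dimensional Riemannian manifold with a smooth family of functions, $\theta\in S^1$. Let $X\subset B$ be a finite-dimensional submanifold. Assume that, for every $\theta$, it consists of critical points of $\Psi_{0,\theta}$ and $TX=\ker\operatorname{Hess}\Psi_{0,\theta}$.

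Let $X'\subset X$ be open and relatively compact. Choose $\kappa>0$ smaller than the moduli of all non-zero eigenvalues of these Hessians over $\overline{X'}$. Near $\overline{X'}$ and for small $\varepsilon$, the numbers $\pm\kappa$ are not eigenvalues of $\operatorname{Hess}\Psi_{\varepsilon,\theta}$. Call the eigenvalues in $(-\kappa,\kappa)$ *low*. Their eigenvectors span a smooth bundle $\mathcal H$ extending $TX$, since the projection $P$ onto it is a contour integral of the resolvent.

**Lemma 3.** *For small $\varepsilon$ there is a smooth family of embeddings $\iota=\iota_{\varepsilon,\theta}:X'\to B$, extending to a neighbourhood of $\overline{X'}$ in $X$ and equal to the inclusion at $\varepsilon=0$, such that:*

*(a) $\iota$ sends critical points of $\Psi\circ\iota$ to critical points of $\Psi$. Each compact subset of $X'$ has a neighbourhood in $B$ in which, for small $\varepsilon$, all critical points of $\Psi$ arise in this way.*

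*(b) At a critical point, $d\iota$ identifies $\operatorname{Hess}(\Psi\circ\iota)$ with the restriction of the form $\operatorname{Hess}\Psi$ to $\mathcal H$.*

*(c) At $\varepsilon=0$, the vector $v=\partial_\varepsilon\iota$ satisfies $(\operatorname{Hess}\Psi)v+\operatorname{grad}\partial_\varepsilon\Psi\in TX$.*

*Proof.* Let $\mathcal W$ be the set of $(a,\varepsilon,\theta)$ where the section $(1-P)\operatorname{grad}\Psi$ of $\mathcal H^\perp$ vanishes. For $B=\mathcal B^*$ we complete $\mathcal H^\perp$ in $L^2_{k-1}$. At a critical point, the derivative of this section along $B$ is $(1-P)\operatorname{Hess}\Psi$, which is onto with kernel $\mathcal H$.

Hence, near $\overline{X'}\times0\times S^1$, the set $\mathcal W$ is a manifold and $(\varepsilon,\theta)$ is a submersion on it. The fibre $\mathcal W_{\varepsilon,\theta}$ contains all nearby critical points, and its tangent space at each of them is $\mathcal H$.

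The set $X'\times0\times S^1$ is open in $\mathcal W\cap\{\varepsilon=0\}$, since the dimensions agree. Flow it along a vector field on $\mathcal W$ that lifts $\partial_\varepsilon$. This defines $\iota$ and sweeps out an open subset of $\mathcal W$.

At a critical point of $\Psi\circ\iota$, the gradient of $\Psi$ lies in $\mathcal H$ and is orthogonal to $T\mathcal W_{\varepsilon,\theta}$. For small $\varepsilon$, $P$ maps that tangent space onto $\mathcal H$, so the gradient vanishes. This proves (a) and (b). For (c), differentiate $((1-P)\operatorname{grad}\Psi)\circ\iota=0$ at $\varepsilon=0$. ∎

## 4. The flat connections

Let $\eta$ be the 1-form dual to $\zeta$, so that $i_\zeta d\eta=0$. Call a form *horizontal* if $i_\zeta$ kills it. On 1-forms define
$$jb=*(\eta\wedge b),\qquad Ib=jb^\dagger.$$
In an oriented orthonormal coframe $(\eta,e^1,e^2)$ we have $j\eta=0$, $je^1=e^2$ and $je^2=-e^1$. Both $j$ and $I$ are skew-adjoint and square to $-1$ on horizontal forms.

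On 1-forms, $d_A^*=-*d_A*$ and $D^*c^\dagger=-(*D*c)^\dagger$. For horizontal $b$ we have $d\eta\wedge b=0$, and therefore
$$d_A^*(jb)=*(\eta\wedge d_Ab),\qquad D^*(Ib)=*(\eta\wedge Db)^\dagger. \tag{6}$$

**Proposition 4.** *For $x=A+\psi\in\mathcal M^*$, the form $\psi$ and all elements of $H_x$ are horizontal, $I$ preserves $H_x$, and $4$ divides $\dim_{\mathbb R}H_x$. The set $\mathcal M^*$ is a submanifold of $\mathcal B^*$ with tangent spaces $H_x$.*

*Proof.* Take $x$ smooth. By Cartan's formula and flatness, $\operatorname{Lie}_\zeta x=D(x(\zeta))$. The flow of $\zeta$ is isometric, so it preserves polystability. Thus $b=\operatorname{Lie}_\zeta x$ satisfies the linearised condition $(D^*b)^h=0$. By (1) this says $\Delta(\psi(\zeta))=0$, so $\psi(\zeta)=0$.

It follows that
$$\ell:=i_\zeta D+Di_\zeta=\operatorname{Lie}_\zeta+\operatorname{ad}A(\zeta)=i_\zeta d_A+d_Ai_\zeta$$
is a skew-adjoint derivation commuting with $*$, $\dagger$ and $j$. It commutes with $D$ by flatness, and hence with $D^*$.

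Call a form *basic* if it is horizontal and killed by $\ell$. For example, $\psi$ is basic. For a basic 1-form $b$, both $Db$ and $d_Ab$ are horizontal, so (6) gives
$$d_Ab=0\iff d_A^*jb=0,\qquad Db=0\iff D^*Ib=0. \tag{7}$$

If $b\in H_x$, then $\Delta(i_\zeta b)=D^*\ell b=\ell D^*b=0$. So $i_\zeta b=0$ and $b$ is basic. Applying (7) to $b$ and $Ib$ gives $Ib\in H_x$. As $I$ is antilinear with square $-1$, the space $H_x$ is quaternionic.

Now consider the map from basic 1-forms in $L^2_k$ to pairs of basic 0-forms in $L^2_{k-1}$ given by
$$b\mapsto\Big(*(\eta\wedge F_{x+b})^\dagger,\ D^*b-\sum[b^s_i,b^h_i]\Big).$$
The curvature $F_{x+b}=Db+b\wedge b$ is horizontal, so the zeros of this map are flat connections in the chart (2). Its derivative at $0$ is $b\mapsto(D^*Ib,D^*b)$, with kernel $H_x$. The derivative is onto: for basic $u,u'\in\Omega^0$ it sends $Du-IDu'$ to $(\Delta u',\Delta u)$, by (7).

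We obtain a submanifold $X\subset\mathcal B^*$ of flat connections with $T_xX=H_x$. At nearby $y\in X$ we have $T_yX\subset H_y$, and equality holds because $\dim H_y\le\dim H_x$. Lemma 3(a) with $\varepsilon=0$ shows that $\mathcal M^*=X$ near $x$. ∎

**Proposition 5.** *The function $E|_{\mathcal M^*}$ is proper and Morse–Bott with even indices. Its critical set $Z$ is compact. A point $x\in\mathcal M^*$ lies in $Z$ exactly when some skew-Hermitian $\xi\in\Omega^0$ satisfies*
$$d_A\xi=0,\qquad[\psi,\xi]=j\psi. \tag{8}$$
*In that case the operator $\Lambda b=jb^h+[\xi,b]$ preserves $H_x$, and*
$$\operatorname{Hess}(E|_{\mathcal M^*})\,b=-2I\Lambda b=2b^h-2I[\xi,b]. \tag{9}$$

*Proof.* By (7), $j\psi$ is $d_A$-closed and coclosed. Rotating $\psi$ does not change $\psi\wedge\psi$. So $A+\psi\mapsto A+e^{tj}\psi$ is an isometric circle action on $\mathcal M^*$ preserving $E$.

Its generator $\nu$ is the orthogonal projection of $j\psi=I\psi$ to $H_x$, while $\operatorname{grad}(E|_{\mathcal M^*})$ is the projection of $2\psi$. Since $I$ is skew-adjoint and preserves $H_x$, it commutes with this projection. Therefore
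$$\operatorname{grad}(E|_{\mathcal M^*})=-2I\nu. \tag{10}$$
So $Z$ is the fixed set of the action. A point is fixed when $j\psi$ is tangent to its gauge orbit, that is, when $j\psi=D\xi$ with $\xi$ skew-Hermitian. This is (8).

Fix such $x$ and $\xi$. The vector field $a\mapsto ja^h-D_a\xi$ generates the rotation combined with gauge transformations. These are affine isometries fixing $x$. They preserve the set of stable flat connections and the gauge orbit of $x$. Hence the linear part $\Lambda$ of the vector field preserves $H_x$, and there it is the linearisation of $\nu$. Differentiating (10) gives (9).

The fixed set of a circle action is a submanifold with tangent space $\ker\Lambda$, so $E$ is Morse–Bott. On the negative space of the Hessian, $\Lambda$ acts as an invertible skew-adjoint operator. So the index is even.

The Weitzenböck formula for $\psi$, with $F_A=-\psi\wedge\psi$, reads
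$$\tfrac12d^*d|\psi|^2+|\nabla_A\psi|^2+2|[\psi_1,\psi_2]|^2=-\operatorname{Ric}(\psi,\psi)\le r|\psi|^2, \tag{11}$$
where $r>0$ depends only on the metric. The mean value inequality gives $\|\psi\|_\infty^2\le cE$. So $E$ is proper, by Lemma 2.

Finally let $x\in Z$ with $\psi\not\equiv0$. By (8), $\xi$ is parallel and $(\operatorname{ad}\xi)^2\psi=-\psi$. So $\xi$ has eigenvalues $\pm i/2$. Again by (8),
$$|\psi|^2=2\operatorname{tr}([\psi_1,\psi_2]\xi)\le\sqrt2\,|[\psi_1,\psi_2]|.$$
At a maximum of $|\psi|$, (11) now gives $|\psi|^4\le r|\psi|^2$. So $\|\psi\|^2_\infty\le r$ on $Z$, and $Z$ is compact. ∎

## 5. The perturbed critical points

**Lemma 6.** *The tori $q_i$ can be chosen so that $\sigma$ embeds $Z$ in $\mathbb C^N$.*

*Proof.* On a flat connection with holonomy $\rho$, we have $\sigma_i=\operatorname{tr}\rho(\gamma_i)$, where $\gamma_i$ is the core of $q_i$. Traces separate the points of $\mathcal M^*$, because irreducible representations are determined by their characters.

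They also separate tangent vectors, by the following standard argument. Let $\rho'$ be the derivative of $\rho$ along $b\in H_x$, extend both linearly to $\mathbb C[\pi_1Y]$, and suppose $\operatorname{tr}\rho'=0$. If $\rho(u)=0$, then $\operatorname{tr}(\rho'(u)\rho(w))=\operatorname{tr}\rho'(uw)=0$ for all $w$. By Burnside's theorem $\rho$ maps onto $M_2(\mathbb C)$, so $\rho'(u)=0$. Thus $\rho'$ descends to a derivation of $M_2(\mathbb C)$, which is inner. Hence $b$ is $D$-exact, and so $b=0$.

By compactness, finitely many traces immerse $Z$. They separate nearby points, and finitely many more separate the remaining pairs. Represent these classes by disjoint knots and thicken them. ∎

**Choice of $f$.** For $x\in Z$ we have $\psi\perp H_x$, so we may define
$$h_\theta(x)=-2\langle(\mathcal D^0_x)^{-1}\psi,\psi\rangle.$$
This is smooth on $Z\times S^1$ and vanishes where $\psi=0$.

Take any Morse function $f_0$ on $Z$ and replace it by a large positive multiple. Then, for every $\theta$, the function $f_0+h_\theta$ is Morse. It has exactly one critical point $p(\theta)$ near each critical point $p$ of $f_0$, of the same index, and no others.

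Choose $f$ with $f\circ\sigma=f_0$ on $Z$, and constant on the fibres of a tubular neighbourhood of $\sigma(Z)$. Then $df=0$ at each $\sigma(p)$.

**Proposition 7.** *Let $C>\max_Z\|\psi\|_\infty$. There are smooth families $a_p(\varepsilon,\theta)$, for $p\in\operatorname{Crit}f_0$, with $a_p(0,\theta)=p(\theta)$ and the following properties for all $\theta$ and all small $\varepsilon\ne0$.*

*(a) The $a_p$ are distinct and non-degenerate. They are precisely the critical points of $S^\varepsilon_\theta$ with $\|\psi\|_\infty\le C$.*

*(b) If $n_p$ is the number of negative low eigenvalues of $\mathcal D^\varepsilon_{a_p}$, then $\sum_p(-1)^{n_p}=\chi(\mathcal M^*)$.*

*(c) If $f_0$ has only even indices, then $\sum_pT^{n_p}$ is the Poincaré polynomial of $\mathcal M^*$ for $\varepsilon>0$, and the compactly supported one for $\varepsilon<0$.*

*Proof.* By Lemma 2 the set $\mathcal M^*\cap\{\|\psi\|_\infty\le C\}$ is compact, and the critical points with $\|\psi\|_\infty\le C$ approach it as $\varepsilon\to0$, uniformly in $\theta$. Apply Lemma 3 to a relatively compact neighbourhood $M'$ of this set in $\mathcal M^*$. Up to a locally constant function,
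$$S^\varepsilon_\theta\circ\iota=\varepsilon G_{\varepsilon,\theta},$$
with $G$ smooth and $G_{0,\theta}=E$.

At $x\in Z$, Lemma 3(c) says $\mathcal D^0_xv+2\psi\in H_x$. Both terms are orthogonal to $H_x$, so their sum is zero. Taylor's formula then gives, on $Z$,
$$\partial_\varepsilon G|_{\varepsilon=0}=\tfrac12\langle\mathcal D_x^0v,v\rangle+2\langle\psi,v\rangle+f_0=f_0+h_\theta.$$

Since $G\to E$ in $C^1(\overline{M'})$, the critical points of $G$ approach $Z$. Apply Lemma 3 again, now with $B=M'$, $\Psi=G$ and $X=X'=Z$. Up to a locally constant function, the reduced function on $Z$ is $\varepsilon G'_{\varepsilon,\theta}$, where $G'$ is smooth and $G'_{0,\theta}=f_0+h_\theta$.

The non-degenerate critical points $p(\theta)$ of $G'_{0,\theta}$ persist smoothly, and no others appear. So for small $\varepsilon\neq0$, the function $G$ is Morse. It has one critical point $x_p$ for each $p$, of index
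$$m_p=\operatorname{ind}(E|_{\mathcal M^*};p)+\operatorname{ind}(\varepsilon f_0;p).$$
Put $a_p=\iota(x_p)$. Lemma 3 gives (a). It also gives $n_p=m_p$ for $\varepsilon>0$, and $n_p=\dim_p\mathcal M^*-m_p$ for $\varepsilon<0$.

Let $\beta$ be a cutoff function supported in $M'$ and equal to $1$ near $Z$. For small $\varepsilon\ne0$, the function $E+\beta(G-E)$ on $\mathcal M^*$ is proper, bounded below and Morse, with critical points exactly the $x_p$. So $\mathcal M^*$ has the homotopy type of a CW complex with one $m_p$-cell for each $p$. As $\mathcal M^*$ is even-dimensional, (b) follows.

If $f_0$ has only even indices, its maxima show that each component of $Z$ is even-dimensional. So $-f_0$ has only even indices too. By Proposition 5 all $m_p$ are even, and $\sum T^{m_p}$ is the Poincaré polynomial. The case $\varepsilon<0$ follows by Poincaré duality, since $\mathcal M^*$ is oriented by the complex structure of $H_x$. ∎

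For small $\varepsilon$ all the $a_p$ lie in $U$. **This proves part 1.**

## 6. The signs

**Lemma 8.** *For all $\theta$ and small $\varepsilon\neq0$, the real dimension of $\ker\mathcal D^0_{a_p}$ is divisible by $4$.*

*Proof.* Suppose first that $\psi=0$ at $p$. Then $p(\theta)=p$. Since $df=0$ at $\sigma(p)$, the gradient (3) vanishes at $p$ for every $\varepsilon$. So $a_p=p$, the kernel is $H_p$, and Proposition 4 applies.

Otherwise we show that the kernel is zero. Let $x=p(\theta)$, with $\xi$ as in (8). Extend $b,c\in H_x$ to vector fields on $M'$. Push their values at $x_p$ forward by $\iota$, to get vectors $b_\varepsilon,c_\varepsilon$ in the low space $\mathcal H$ of $\mathcal D^\varepsilon_{a_p}$. By Lemma 3(b),
$$\langle\mathcal D^\varepsilon_{a_p}b_\varepsilon,c_\varepsilon\rangle=\varepsilon\operatorname{Hess}(E|_{\mathcal M^*})(b,c)+O(\varepsilon^2).$$
Comparing (4) with (9), we get
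$$\langle\mathcal D^0_{a_p}b_\varepsilon,c_\varepsilon\rangle=2\varepsilon\langle[\xi,b],Ic\rangle+O(\varepsilon^2). \tag{12}$$

The form $\langle[\xi,b],Ic\rangle$ on $H_x$ is non-degenerate. To see this, suppose $[\xi,b]\perp H_x$. The element $\Lambda b-\frac12Ib=[\xi,b]+\frac12jb$ lies in $H_x$. Also $\operatorname{ad}\xi$ kills $\mathbb C\xi$ and is an isometry of its orthogonal complement. Hence
$$0=\big\langle[\xi,b],[\xi,b]+\tfrac12jb\big\rangle\ge\tfrac12\|[\xi,b]\|^2.$$
So $b=\omega\xi$ for a complex 1-form $\omega$. The $\xi$-components of $Db=0$ and $D^*b=0$ say that $\omega$ is harmonic. Since $b_1(Y)=0$, we get $b=0$.

By (4), $\mathcal D^0_{a_p}-\mathcal D^\varepsilon_{a_p}$ has $L^2$ operator norm $O(\varepsilon)$. In the splitting $\mathcal H\oplus\mathcal H^\perp$, the off-diagonal blocks of $\mathcal D^0_{a_p}$ are therefore $O(\varepsilon)$, and the block on $\mathcal H^\perp$ has a uniformly bounded inverse. Eliminating that block changes (12) only by $O(\varepsilon^2)$. So $\mathcal D^0_{a_p}$ is invertible. All estimates are uniform in $\theta\in S^1$. ∎

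Along the path $t\mapsto\mathcal D^t_{a_p}$ no eigenvalue crosses $\pm\kappa$. At $t=\varepsilon$ there are $n_p$ negative low eigenvalues. At $t=0$, by symmetry of the spectrum, there are
$$\tfrac12\big(\dim_{\mathbb R}H_p-\dim_{\mathbb R}\ker\mathcal D^0_{a_p}\big).$$
This number is even, by Proposition 4 and Lemma 8. So the spectral flow is congruent to $n_p$ modulo $2$. This holds whether the kernel at $t=0$ is counted as positive, as negative, or as half of each. With Proposition 7(b), **this proves part 2.**

## 7. The Poincaré polynomial

**Lemma 9.** *In the setting of part 3, the required paths exist, and every such path from $a_p$ has $\operatorname{sf}(\mathcal D^t_{a_t}+\delta)=n_p$.*

*Proof.* For small $\varepsilon$, the path $a_t=a_p(t,\theta)$ stays in the $U_i$ containing $p$. Decreasing $\delta$ keeps both end operators invertible, so we may assume $\delta<\kappa$. Along this path no eigenvalue crosses $\pm\kappa$. The number of eigenvalues in $(-\kappa,-\delta)$ is $n_p$ at $t=\varepsilon$ and $0$ at $t=0$. So the spectral flow is $n_p$.

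Given another path, join the two endpoints within $Z_i$, where $\mathcal D^0+\delta$ is invertible. The difference of the two spectral flows is then the spectral flow around a loop of operators $\mathcal D^t_a+\delta$. Scaling $t$ and $\delta$ to zero deforms it to a loop of operators $\mathcal D^0_a$. These have symmetric spectra, so the spectral flow equals its own negative and vanishes. ∎

By Proposition 7(c), it remains to find a Morse function $f_0$ on $Z$ with only even indices. The components with $E=0$ form the irreducible $SU(2)$ moduli space, where Kirk–Klassen supply one. Complex projective spaces also have one, so the next lemma suffices.

**Lemma 10.** *Each component $Z_i$ with $E>0$ is diffeomorphic to a complex projective space.*

*Proof.* The section $\xi=\Delta^{-1}D^*j\psi$ of (8) depends smoothly on the connection. Its eigenline bundles are trivial because $H^2(Y;\mathbb Z)=0$, so we can choose a gauge with $\xi=\operatorname{diag}(i/2,-i/2)$. Then
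$$A=\alpha\xi,\qquad\psi=\begin{pmatrix}0&\varphi\\\bar\varphi&0\end{pmatrix},$$
with $\alpha$ a real 1-form and $\varphi$ a complex one. Flatness and (8) become
$$j\varphi=-i\varphi,\qquad d\varphi+i\alpha\wedge\varphi=0,\qquad d\alpha=2|\varphi|^2*\eta. \tag{13}$$

Conversely, a solution with $\varphi\not\equiv0$ is flat, and it is polystable by (6). It is stable, since by the proof of Lemma 2 only the trivial flat polystable connection is not. So it lies in $Z$. The remaining gauge freedom is $(\alpha,\varphi)\mapsto(\alpha-dw,e^{iw}\varphi)$ for real functions $w$. Contracting the second equation with $\zeta$ shows that $|\varphi|^2$ is $\zeta$-invariant.

Fix $(\alpha_0,\varphi_0)$ in $Z_i$, and let
$$\Gamma=\{s:\ js=-is,\ ds+i\alpha_0\wedge s=0\}.$$
By (6), these 1-forms are also coclosed for $d+i\alpha_0$. So $\Gamma$ is a finite-dimensional complex vector space.

Let $u$ be a real $\zeta$-invariant function. By (6), $d(j\,du)=-(d^*du)*\eta$. Also $(du+ij\,du)\wedge s=0$ whenever $js=-is$. Hence $(\alpha_0+j\,du,\ e^us)$ solves (13) exactly when
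$$s\in\Gamma,\qquad d^*du+2e^{2u}|s|^2=2|\varphi_0|^2. \tag{14}$$

Every point $(\alpha,\varphi)$ of $Z_i$ has this form. Indeed, $E=2\int|\varphi|^2$ is constant on $Z_i$, so $d^*du=2|\varphi_0|^2-2|\varphi|^2$ has a $\zeta$-invariant solution. Then $\alpha-\alpha_0-j\,du$ is closed, hence exact, and can be gauged away. The choices made change $s=e^{-u}\varphi$ only by a non-zero scalar. So $[s]$ defines a smooth map $\tau:Z_i\to\mathbb P(\Gamma)$.

The linearisation of (14) in $u$ is the positive operator $d^*d+4|\varphi|^2$, which is invertible on $\zeta$-invariant functions. By the implicit function theorem, $u$ is locally a smooth function of $s$. This gives a smooth local inverse to $\tau$. As $Z_i$ is compact, $\tau$ is a covering map. As $\mathbb P(\Gamma)$ is simply connected, $\tau$ is a diffeomorphism. ∎

Take this $f_0$ in Section 5. Lemma 9 and Proposition 7(c) **prove part 3**, with one $f$ serving for all three parts. ∎
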